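\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\avu}{{\bar u}}

\begin{document}

\title{FLOOD WAVE EQUATIONS FROM THE UNMODIFIED $k$-$\epsilon$ MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Depth-averaged equations for turbulent floods have been derived
from the $k$-$\epsilon$ model by inserting artificial parameters and then
evaluating series in them at the value one. We remove this step. For the
standard constants and wall functions we prove that uniform flow exists, is
unique and is non-degenerate at every bed roughness. Expansion about this flow
gives a two-field model, consistent with the full non-hydrostatic equations to
any order, uniformly in the bed drag and slope. For small, slowly varying
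disturbances the expansion converges. The St~Venant equations, the logarithmic
friction law and an exact long-wave criterion for roll waves follow.
\end{abstract}

\section{Introduction}

Turbulence mixes a river over its depth in much less time than a flood wave
takes to pass. The vertical structure should therefore stay close to that of a
uniform flow, and a few depth-averaged fields should describe the wave. To
derive their equations one must know that the uniform flow is well defined, and
that the equations linearised about it can be inverted. For the $k$-$\epsilon$
closure this is a strongly nonlinear boundary value problem with no known
closed-form solution.

Mei \& Roberts \cite{MR} avoided that problem by switching off the decay of
turbulence and its exchange with the bed. They applied centre manifold
techniques about a flat profile and restored both effects through series in two
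artificial parameters. Mei, Roberts \& Li \cite{MRL} refined the method with
cube-root profiles and other bed conditions, and Roberts {\em et al} \cite{RGS}
applied it to the Smagorinsky closure. In these works the spectral foundation
belongs to the altered equations, and its continuation to the physical parameter
values is not proved. Consistent models without artificial parameters have been
derived for algebraic closures, whose uniform flow is explicit: see Luchini \&
Charru \cite{LC} and Richard {\em et al} \cite{RRV,RCV}. For $k$-$\epsilon$
channel flow there are approximations with assumed profiles \cite{LHD}, and there
are existence theorems for related two-equation systems \cite{GO,Dr}. We know of
no earlier proof of uniqueness or non-degeneracy.

Here we work at the physical parameter values throughout. After stating the
equations (\S2), we prove uniqueness and non-degeneracy of the uniform flow for
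every roughness (Theorem~\ref{t1}). This yields a model of any order, whose only
small parameter is the ratio of the mixing time to the wave time
(Theorem~\ref{t2}). Its linearisation converges (Theorem~\ref{t3}). In \S4 we
recover the classical models and obtain the threshold for long-wave instability
of the full equations.

Two limits of the results should be stated. For nonlinear flows we bound
residuals in the governing equations, and we do not prove that all nearby flows
are attracted to the model. Also, the coefficients are defined by uniquely
solvable ordinary differential equations, which we do not evaluate numerically.

\section{The $k$-$\epsilon$ model over rough ground}

Let $x$ run down a plane of slope $\theta$, and let the fluid occupy
$0<y<\eta(x,t)$. The mean velocity ${\bf u}=(u,v)$, with strain rate ${\bf e}$
and material derivative $D$, satisfies $\nabla\cdot{\bf u}=0$ and
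\begin{equation}\label{ke}
\begin{aligned}
D{\bf u}&=-\nabla(p+\tfrac23k)+\nabla\cdot(2\nu{\bf e})+g(\sin\theta,-\cos\theta),\\
Dk&=\nabla\cdot(\nu\nabla k)/\sigma_k+P-\epsilon,\\
D\epsilon&=\nabla\cdot(\nu\nabla\epsilon)/\sigma_\epsilon
 +(C_{\epsilon1}P-C_{\epsilon2}\epsilon)\epsilon/k .
\end{aligned}
\end{equation}
Here $\nu=C_\mu k^2/\epsilon$ and $P=2\nu\,{\bf e}:{\bf e}$. The constants are the
standard ones \cite{LS}:
\[
C_\mu=0.09,\quad\sigma_k=1,\quad\sigma_\epsilon=1.3,\quad
C_{\epsilon1}=1.44,\quad C_{\epsilon2}=1.92 .
\]
We consider flow down the slope, with the following boundary conditions.
\begin{itemize}
\item The surface is material and free of traction. The normal derivatives of
$k$ and $\epsilon$ vanish on it.
\item On the bed $v=0$, and the equilibrium wall functions hold:
\begin{equation}\label{wall}
\nu u_y=u_*^2,\quad k=u_*^2/\sqrt{C_\mu},\quad\epsilon=u_*^3/\ell_0,
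\quad\mbox{where } u_*=\mu u .
\end{equation}
The length $\ell_0>0$ and the drag parameter $0<\mu\le1$ describe the bed.
\end{itemize}
The conditions on $k$ and $\epsilon$ have the form that \cite{MR} sought to
impose. That paper takes $u_y\propto u^2$ at the bed, whereas we apply the usual
quadratic law to the stress $\nu u_y$.

It is convenient to use $q=\sqrt{C_\mu}\,k$, so that $\nu=q^2/\epsilon$, and the
constants
\begin{gather*}
a=\sigma_k\sqrt{C_\mu}=0.3,\qquad
a_1=\sigma_\epsilon\sqrt{C_\mu}\,C_{\epsilon1}=0.5616,\qquad
a_2=\sigma_\epsilon\sqrt{C_\mu}\,C_{\epsilon2}=0.7488,\\
\kappa^2=a_2-a_1=0.1872,\qquad b=a_1/a-\tfrac12=1.372 .
\end{gather*}

\section{Construction of the low-dimensional model}

Let $h$ and $u_0$ be a typical depth and friction velocity. Let $\delta$ be the
ratio of the mixing time $h/u_0$ to the time scale of the wave. Measure
$x,y,t,u,v,q,\epsilon$ in the respective units
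\[
h/(\mu\delta),\quad h,\quad h/(\delta u_0),\quad u_0/\mu,\quad\delta u_0,\quad
u_0^2,\quad u_0^3/h .
\]
Write the scaled velocity as $u=s(x,t)+\mu w$, with $w=0$ on the bed. Then $s$ is
the scaled friction velocity and $v=-\int_0^yu_x\,dy$. Let $u_0^2\pi$ be the
non-hydrostatic part of $p+\frac23k$, and put
\[
\tau=\nu(w_y+\mu\delta^2v_x),\qquad\sigma=2\delta\nu u_x,\qquad
P=(\tau^2+\sigma^2)/\nu .
\]
With no approximation, Eq.~\ref{ke} becomes
\begin{equation}\label{col}
\begin{aligned}
\tau_y+G&=\delta(Dw+ws_x)+\mu\delta(\pi-\sigma)_x,\\
(\pi+\sigma)_y&=\mu\delta\tau_x-\delta^2Dv,\\
(\nu q_y)_y+a(P-\epsilon)&=\delta\sigma_kDq-\mu^2\delta^2(\nu q_x)_x,\\
(\nu\epsilon_y)_y+(a_1P-a_2\epsilon)\epsilon/q
 &=\delta\sigma_\epsilon D\epsilon-\mu^2\delta^2(\nu\epsilon_x)_x .
\end{aligned}
\end{equation}
The boundary conditions, with $\ell=\ell_0/h$, are
\begin{equation}\label{bc}
\begin{aligned}
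y=0:\quad&w=0,\quad\tau=q=s^2,\quad\epsilon=s^3/\ell;\\
y=\eta:\quad&\tau=-\mu\delta\eta_x(\pi-\sigma),\quad\pi+\sigma=-\mu\delta\eta_x\tau,\\
&(q,\epsilon)_y=\mu^2\delta^2\eta_x(q,\epsilon)_x .
\end{aligned}
\end{equation}
There remain the conservation of water and the definition of $G(x,t)$:
\begin{equation}\label{model}
\eta_t+\Big(\eta s+\mu\int_0^\eta w\,dy\Big)_x=0,\qquad
\frac\delta\mu(s_t+ss_x)+\mu\delta g_y\eta_x=g_x-G ,
\end{equation}
where $(g_x,g_y)=gh(\sin\theta,\cos\theta)/u_0^2$. We treat $\eta$ and $s$ as
given, and solve Eqs.~\ref{col}--\ref{bc} for the vertical structure and for $G$.
Eq.~\ref{model} is then the model.

\subsection{The vertical structure}

Put $Y=y/\eta$ and $\tau_0=1-Y$, and let $r=\ell/\eta$ be the local relative
roughness. At $\delta=0$ we have $G=s^2/\eta$, $\tau=s^2\tau_0$ and $\pi=0$.
Moreover $q=s^2Q$ and $\epsilon=s^3E/\eta$, where, with $\nu_0=Q^2/E$,
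\begin{equation}\label{bvp}
\begin{gathered}
(\nu_0Q_Y)_Y+a\Big(\frac{\tau_0^2}{\nu_0}-E\Big)=0,\qquad
(\nu_0E_Y)_Y+\frac EQ\Big(a_1\frac{\tau_0^2}{\nu_0}-a_2E\Big)=0,\\
Q(0)=1,\quad E(0)=1/r,\quad Q_Y(1)=E_Y(1)=0 .
\end{gathered}
\end{equation}
Let $\cL$ be the linearisation of these two differential expressions in $(Q,E)$.
It acts on pairs that vanish at $Y=0$ and have zero derivative at $Y=1$.

\begin{theorem}\label{t1}
For every $r>0$, Eq.~\ref{bvp} has exactly one positive solution. It is analytic
in $(Y,r)$, and $\cL$ is invertible there.
\end{theorem}

The proof is by shooting from the surface. Stretching the vertical coordinate by
the eddy viscosity is an old device; compare \cite{HR} for Couette flow. Define
$\zeta=\int_Y^1\sqrt Q\,\nu_0^{-1}dY$, let a prime denote $d/d\zeta$, and put
\[
X=\tau_0/Q,\qquad R=\sqrt Q/E,\qquad N=Q'/Q,\qquad L=-R'/R .
\]
With $M=E'/E=L+N/2$, the second equation of Eq.~\ref{bvp} reads
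$M'+M^2+MN/2=a_2-a_1X^2$. Hence Eq.~\ref{bvp} becomes
\begin{equation}\label{ode}
\begin{aligned}
X'&=R-XN,& N'&=a(1-X^2)-\tfrac32N^2,\\
R'&=-LR,& L'&=\kappa^2+ab(1-X^2)-L^2-\tfrac32LN+\tfrac14N^2 .
\end{aligned}
\end{equation}
At the surface, $\zeta=0$, we have $X=N=L=0$ and $R=R_0>0$. At the bed,
$\zeta=\zeta_b$, we have $X=1$ and $R=r$.

Call $(R_0,\zeta_b)$ {\em admissible} if the orbit exists on $[0,\zeta_b]$ and
$X(\zeta_b)=1$. This need not be the first point at which $X=1$. An admissible
pair gives back a positive solution of Eq.~\ref{bvp} through
$Q=\exp(-\int_\zeta^{\zeta_b}N)$, $E=\sqrt Q/R$ and $\tau_0=XQ$, because
$\tau_0'=RQ>0$. In particular $X>0$ for $\zeta>0$.

Put $\Lambda=L-bN$ and $\Theta=L-\frac32N=\Lambda-0.128N$. Eq.~\ref{ode} implies
\begin{align}
\Lambda'&=\kappa^2-\Lambda^2-4.244\Lambda N-1.632384N^2,\label{lam}\\
X''&=-(L+N)X'-aX(1-X^2)-XN\Theta,\label{duf}
\end{align}
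where $4.244=2b+\frac32$ and $1.632384=b^2-\frac14$ exactly.

\begin{lemma}\label{l1}
On an admissible orbit the following hold for $0<\zeta\le\zeta_b$.
\begin{enumerate}
\item[(i)] $0<N<1/\sqrt5$.
\item[(ii)] $-0.08<\Lambda<0.433-2.5N^2$. Consequently $3L-N<1.63$ and
$-0.075<N\Theta<0.07$.
\item[(iii)] $X^2<1.24$ and $L>N$. For $\zeta\ge1$, $L$ exceeds an absolute
positive constant.
\item[(iv)] $X'>\sqrt{0.15}\,(\frac34-X^2)$ wherever $X^2<\frac34$.
Consequently $X^2+R/X>0.6$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z=\int_Y^1dY/\nu_0$, so that $Q_{zz}=a(Q^2-\tau_0^2)$. Then
$j=Q_z=Q^{3/2}N$ satisfies
\begin{equation}\label{j}
j_{zz}=2a(Qj-\tau_0\tau_{0z}),\qquad j(0)=0,\qquad j_z(z_b)=0 .
\end{equation}
If $j\le0$ somewhere in $(0,z_b]$, it attains a non-positive minimum there. At
that point $j_z=0$ and $j_{zz}\ge0$, contradicting $\tau_0\tau_{0z}>0$. The upper
bound follows from $N'\le a-\frac32N^2$.

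(ii) Both bounds on $\Lambda$ hold at $\zeta=0$. Where $\Lambda=-0.08$,
\[
\Lambda'=0.1808+0.33952N-1.632384N^2 .
\]
This is concave in $N$ and positive at $N=0$ and $N=0.45$, so it is positive by
(i). Where $\Lambda=0.433-2.5N^2$, use $N'\le a-\frac32N^2$ to get
\begin{align*}
(\Lambda+2.5N^2)'&\le-0.000289-N\big(0.337652-0.532616N-3.11N^2+6.25N^3\big)\\
&<-N\big[6.25(N-0.4)^2(N+0.3)+0.037-0.033N\big]<0 .
\end{align*}
So neither bound can fail for a first time. It follows that
\[
3L-N=3\Lambda+3.116N<1.299+3.116N-7.5N^2<1.63,
\]
and that $-0.08N-0.128N^2<N\Theta<0.433N-2.5N^3$. By (i) these last two bounds
lie in $(-0.075,0.07)$.

(iii) A maximum of $X$ greater than one is interior. There Eq.~\ref{duf} gives
$a(X^2-1)\le N\Theta<0.07$, so $X^2<1.24$. Where $L=N$, including at $\zeta=0$,
\[
(L-N)'=\kappa^2+0.1116(1-X^2)-\tfrac34N^2>0.1872-0.0268-0.15>0 .
\]
Hence $L>N$. Now Eq.~\ref{ode} gives $L'>0.088-2.5L^2$, and the last claim
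follows by comparison.

(iv) Let $H=X'-\sqrt{0.15}\,(\frac34-X^2)$. At a zero of $H$ with
$0<X^2\le\frac34$ we have $X'\ge0$, and Eq.~\ref{duf} gives
\[
H'=-(L+N)X'-X(0.075+N\Theta)<0 .
\]
So if $H\le0$ at a point with $X^2<\frac34$, then $H<0$ at the next point with
$X^2=\frac34$. Such a point exists because $X(\zeta_b)=1$. But $H=X'\ge0$ there,
a contradiction. Finally, for $X^2<\frac34$, the inequality $R\ge X'$ gives
\[
X^3+R-0.6X>X^3-0.6X+0.288-0.4X^2=(X-0.6)^2(X+0.8)\ge0 .
\]
For $X^2\ge\frac34$ the last claim is immediate.
\end{proof}

Next we vary the orbit. Let $(\chi,A,B,\rho)$ be the derivative of
$(X,-N,-L,\ln R)$ with respect to $\ln R_0$. Then
\begin{equation}\label{var}
\begin{aligned}
\chi'&=R\rho-N\chi+XA,& A'&=2aX\chi-3NA,\\
\rho'&=B,& B'&=2abX\chi-(2L+\tfrac32N)B-\tfrac12(3L-N)A .
\end{aligned}
\end{equation}
All couplings between different variables are positive, except possibly the last
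term. Lemma~\ref{l1} is designed to control that term.

\begin{lemma}\label{l2}
On an admissible orbit, $0<A<X\chi$ and $0<\rho<b\chi/X$ for
$0<\zeta\le\zeta_b$. At the bed, $J:=\chi L+\rho X'>0$.
\end{lemma}

\begin{proof}
As $\zeta\to0$ we have $X\sim\chi\sim R_0\zeta$, $A\sim\frac23aR_0^2\zeta^3$,
$B\sim bA$ and $\rho\to1$. So the five quantities $\chi$, $A$, $B$, $\rho$ and
$X\chi-A$ are initially positive. Suppose that they are positive on
$(0,\zeta_1)$. By Eq.~\ref{var}, $\chi$, $A$ and $\rho$ are positive at
$\zeta_1$. So is $B$, because Lemma~\ref{l1}(ii) gives
\[
B'+(2L+\tfrac32N)B>(0.8232-0.815)X\chi>0\quad\mbox{on }(0,\zeta_1).
\]
If $A=X\chi$ at $\zeta_1$, then Lemma~\ref{l1}(iv) gives there
\[
(X\chi-A)'=X\chi\,(X^2+R/X+N-0.6)+XR\rho>0,
\]
which is impossible at a first zero. So all five stay positive.

Since $L>N$, the square bracket in
\[
(B-bA)'=-(2L+\tfrac32N)(B-bA)-\big[b(2L-\tfrac32N)+\tfrac12(3L-N)\big]A
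\]
is positive, and hence $B<bA$. Also $(\chi/X)'=(R/X)(\rho-\chi/X)+A$. The function
$\rho-b\chi/X$ starts at $1-b<0$, and at a zero its derivative would be
$B-bA-b(b-1)R\chi/X^2<0$. Thus $\rho<b\chi/X$.

If $X'\ge0$ at the bed, then $J>0$ at once. Otherwise $J>\chi(L+bX')$, and it
suffices to show that $L+bX'>0$ at the bed. Let $\zeta_2$ be the last zero of
$X'$. On $[\zeta_2,\zeta_b]$ we have $1\le X<1.12$, and $L+bX'$ is positive at
$\zeta_2$. At a zero of $L+bX'$ in this interval, $L<bXN<1.54N$, so that
$\Theta<0.04N$. There Eqs.~\ref{ode} and~\ref{duf} give
\begin{align*}
(L+bX')'&=\kappa^2+ab(X^2-1)(X-1)-\tfrac12N^2-(\tfrac12+bX)N\Theta\\
&>0.1872-0.59N^2>0 .
\end{align*}
So there is no first zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
At an admissible pair, the map $(\ln R_0,\zeta_b)\mapsto(X,\ln R)(\zeta_b)$ has
Jacobian $-J\ne0$. The admissible pairs therefore form an analytic curve $\cS$,
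possibly disconnected, on which $r=R(\zeta_b)$ is a local diffeomorphism into
$(0,\infty)$. Since $L>0$, we have $r<R_0$.

Let $R_0\to\infty$ and rescale $\tilde\zeta=R_0\zeta$. Then $X\to\tilde\zeta$ in
$C^1[0,2]$ and $R/R_0\to1$. Admissible orbits have $X<1.12$. Hence each large
$R_0$ has exactly one admissible $\zeta_b$, and $r/R_0\to1$. Along this arc of
$\cS$, $r$ is strictly monotone. As large $r$ forces large $R_0$, every large $r$
has exactly one preimage.

If $r$ stays in a compact subset of $(0,\infty)$, then so does $R_0$, by what was
just shown. The length $\zeta_b$ is at least $1/R_0$ because $X'\le R_0$. It is
bounded above because $R$ decays exponentially, by Lemma~\ref{l1}(iii). All the
variables are bounded by Lemma~\ref{l1}, so limits of such pairs are admissible.
Thus $r:\cS\to(0,\infty)$ is a proper local diffeomorphism, and hence a covering.
It has one sheet over large $r$, so it is a bijection.

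It remains to invert $\cL$. The solutions that satisfy the surface conditions are
parametrised by $Q|_{Y=1}$ and $R_0$. The bed lies at the $\zeta_b$ where
\[
\tau_0=Q|_{Y=1}\,X\exp\int_0^\zeta N
\]
equals one. As $\tau_0'>0$, the change of variables
$(Q|_{Y=1},R_0)\mapsto(R_0,\zeta_b)$ is a local diffeomorphism. The bed values
$Q=1/X$ and $E=\sqrt Q/R$ are equivalent to those of $(X,R)$. So $J\neq0$ says
that the shooting map from surface values to bed values has non-zero Jacobian.
Hence $\cL$ has trivial kernel, and is invertible by the Fredholm alternative.
The implicit function theorem gives analyticity.
\end{proof}

Once the depth and the bed stress are fixed, the column therefore has no zero
mode. With the bed conditions of Eq.~\ref{wall}, the averages $\bar k$ and
$\bar\epsilon$ are not additional critical modes, as they are for the altered
equations of \cite{MR}. They are outputs of a two-field model.

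\subsection{Expansion to all orders}

We now expand in slow variations, in the usual manner of long-wave theory
\cite{Be,Ro}.

\begin{theorem}\label{t2}
Let $\eta$ and $s$ be smooth and positive. Then Eqs.~\ref{col}--\ref{bc} have
exactly one formal power series solution $(w,\pi,q,\epsilon,G)$ in $\delta$ whose
leading $q$ and $\epsilon$ are positive. Its $n$th term is a polynomial in $\mu$
and in derivatives of $\eta$ and $s$, of total differential order $n$, with
coefficients smooth in $(Y,\eta,s)$.

Truncate the series after $\delta^n$. Suppose that $(\eta,s)$ satisfies
Eq.~\ref{model}, with the truncated $w$ and $G$, to within $\cO(\delta^{n+1})$.
Suppose also that $\eta$ and $s$ lie between fixed positive constants and have
bounded derivatives. Then, for small $\delta$, the truncated fields have
$k,\epsilon>0$ and satisfy all the scaled equations and boundary conditions with
residual $\cO(\delta^{n+1})$. The bound is uniform in $0<\mu\le1$, $g_x$ and
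$g_y$.
\end{theorem}

\begin{proof}
Theorem~\ref{t1} gives the leading term, with $w_y=\tau/\nu$. Suppose that the
terms of order below $n$ are known. They determine the $n$th term of $\sigma$,
and the $n$th terms of all right-hand sides in Eqs.~\ref{col}--\ref{bc}. We then
proceed in four steps.
\begin{enumerate}
\item The second equation, integrated from the surface, gives the term of $\pi$.
\item The first equation, with its two conditions on $\tau$, gives the terms of
$\tau$ and $G$.
\item The last two equations are now a linear problem for the terms of $q$ and
$\epsilon$. After scaling by powers of $s$ and $\eta$, its operator is $\cL$. By
Theorem~\ref{t1} it has a unique solution, which is smooth in $r$.
\item The relation $w_y=\tau/\nu-\mu\delta^2v_x$, integrated from the bed, gives
the term of $w$, and hence that of $v$.
\end{enumerate}
When $v$ is counted as containing one derivative, each $x$ or $t$ derivative in
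Eqs.~\ref{col}--\ref{bc} carries one factor of $\delta$. This gives the stated
form of the terms.

Eqs.~\ref{col}--\ref{bc} depend smoothly on the fields while $q,\epsilon>0$. They
are polynomial in $\mu$ and do not contain $g_x$ or $g_y$. Taylor's theorem in
$\delta$ therefore bounds their residuals uniformly. The remaining two equations,
Eq.~\ref{model}, hold by assumption.
\end{proof}

We record the first-order model. Define the functions of $r$
\[
W=\int_0^1\frac{\tau_0^2}{\nu_0}\,dY,\qquad I=\int_0^1f^2\,dY,\qquad
\mbox{where}\quad f=\int_0^Y\frac{\tau_0}{\nu_0}\,dY-W,
\]
and let $\psi=\int_0^Yf\,dY$. To leading order $\bar w=sW$ and $w-\bar w=sf$,
where a bar denotes the depth average. Let $d/dt=\partial_t+\avu\partial_x$. In
the coordinates $(x,Y)$, conservation of water gives $d\eta/dt=-\eta\avu_x$ and,
to leading order,
\[
D=d/dt+\mu sf\,\partial_x-\mu\eta^{-1}(\eta s\psi)_x\,\partial_Y .
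\]
Introduce the four gradients
\[
d_1=\frac\eta{s^2}\frac{ds}{dt},\qquad d_2=\frac\eta s\avu_x,\qquad
d_3=\frac{\mu\eta s_x}s,\qquad d_4=\mu\eta_x .
\]
For any $\phi(Y,r)$ we then have
$D(s^i\eta^{-j}\phi)=s^{i+1}\eta^{-j-1}T_{ij}\phi$, where
\[
T_{ij}\phi=i\phi\,(d_1+fd_3)+(j\phi+r\phi_r)(d_2-fd_4)
-\big[\psi d_3+(\psi-r\psi_r)d_4\big]\phi_Y .
\]
Replace $(\tau_0,Q,E)$ by $(\tau_0,Q,E)+\delta(\tau_1,Q_1,E_1)$. Steps 2--4 become
\begin{gather*}
\tau_{1Y}=d_2f+T_{10}f+\mbox{constant},\qquad\tau_1(0)=\tau_1(1)=0,\\
\cL(Q_1,E_1)=\Big(\sigma_kT_{20}Q-\frac{2a\tau_0\tau_1}{\nu_0},\;
\sigma_\epsilon T_{31}E-\frac{2a_1E\tau_0\tau_1}{Q\nu_0}\Big),\\
\sum_{i=1}^4\alpha_i(r)d_i:=\int_0^1\frac{\tau_0}{\nu_0}
\Big[\tau_1-\tau_0\Big(\frac{2Q_1}Q-\frac{E_1}E\Big)\Big]dY ,
\end{gather*}
with $\bar w=s(W+\delta\sum\alpha_id_i)+\cO(\delta^2)$. The last line defines
$\alpha_1,\dots,\alpha_4$, which depend on $r$ alone.

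Integrating the horizontal momentum equation over the depth gives the exact
relation
\[
\frac\delta\mu\Big[(\eta\avu)_t+\big(\eta\overline{u^2}\big)_x\Big]
+\mu\delta\Big(\tfrac12g_y\eta^2+\int_0^\eta(\pi-\sigma)\,dy\Big)_x=g_x\eta-s^2 .
\]
Here $\pi-\sigma=\cO(\delta)$ and
$\overline{u^2}=\avu^2+\mu^2s^2I+\cO(\mu^2\delta)$. In dimensional variables, with
$r=\ell_0/\eta$, the model is therefore
\begin{gather}
\eta_t+(\eta\avu)_x=0,\label{m1}\\
\eta\frac{d\avu}{dt}+(I\eta u_*^2)_x+g\cos\theta\,\eta\eta_x
=g\eta\sin\theta-u_*^2,\label{m2}\\
\avu=\Big(\frac1\mu+W\Big)u_*
+\eta\Big(\frac{\alpha_1}{u_*}\frac{du_*}{dt}+\alpha_2\avu_x+\alpha_3u_{*x}\Big)
+\alpha_4u_*\eta_x .\label{m3}
\end{gather}
Eq.~\ref{m1} is exact. The errors in Eqs.~\ref{m2} and~\ref{m3} are
$\cO(\mu\delta^2)$, relative to $u_*^2$ and $\avu$ respectively. The term in $I$
is the momentum flux of the sheared profile. The terms in $\alpha_i$ are an
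unsteady friction law. They arise because the shear, $k$ and $\epsilon$ all take
time to adjust to the wave.

\subsection{Convergence for small disturbances}

Take $h$ and $u_0$ to be the depth and friction velocity of a uniform flow, so
that $g_x=1$ and $g_y=\cot\theta$. Absorb $\delta$ into $x$ and $t$. Linearise
the full problem, and seek disturbances proportional to $\exp(\lambda t+i\xi x)$,
with amplitudes denoted by hats.

\begin{theorem}\label{t3}
For every $r>0$ there is a $\delta_0(r)>0$, independent of $\theta$ and of
$0<\mu\le1$, with the following property. For $|\lambda|+|\xi|<\delta_0$ the
linearisation of the series of Theorem~\ref{t2} converges. In this range,
$\lambda$ is an eigenvalue of the full linearised $k$-$\epsilon$ problem if and
only if it is a zero of the $2\times2$ determinant $\Delta(\lambda,\xi)$ of the
linearised Eq.~\ref{model}.
\end{theorem}

\begin{proof}
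Transfer the surface conditions to $y=1$. Eqs.~\ref{col}--\ref{bc}, with
continuity, become a regular first-order linear system in $y$ for the nine
unknowns
\[
\hat w,\ \hat v,\ \hat\tau,\ \hat\pi+\hat\sigma,\ \hat q,\ \hat q_y,\
\hat\epsilon,\ \hat\epsilon_y,\ \hat G\qquad(\hat G_y=0).
\]
There are five bed conditions and four surface conditions. The coefficients are
polynomial in $(\lambda,\xi,\mu)$, and the data are linear in $(\hat\eta,\hat s)$.
Unique solvability is thus decided by a determinant that is entire in
$(\lambda,\xi,\mu)$.

At $\lambda=\xi=0$ this determinant is independent of $\mu$, and it is non-zero
by the four steps above. By compactness it has no zero for $|\mu|\le1$ and small
complex $(\lambda,\xi)$. There the solution is unique and analytic. Its Taylor
series obeys the linearised recursion of Theorem~\ref{t2}, so the two series
agree. A disturbance of the full problem is therefore determined by
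$(\hat\eta,\hat s)$, and it exists precisely when this pair satisfies the
linearised Eq.~\ref{model}.
\end{proof}

\section{Classical models as limits}

\paragraph{The St Venant and Boussinesq equations.}
Dropping the terms in $I$ and $\alpha_i$ from Eqs.~\ref{m1}--\ref{m3} leaves
\[
\eta_t+(\eta\avu)_x=0,\qquad
\avu_t+\avu\avu_x+g\cos\theta\,\eta_x=g\sin\theta-\frac{\avu^2}{C^2\eta},
\qquad C=\frac1\mu+W(r).
\]
The relative error is $\cO(\mu\delta)$, which is the ratio of depth to wavelength.

Inertia, pressure and friction balance when $\delta=\mu$, with $g_x$ and
$\mu^2g_y>0$ fixed. At $\mu=0$, Eq.~\ref{model} is then the St~Venant system.
Take any smooth, positive, spatially periodic solution of it on $[0,T]$, and
expand $(\eta,s)$ about this solution in powers of $\mu$. Each correction solves
the linearised St~Venant system, which is strictly hyperbolic, with a known
smooth source. So the hypotheses of Theorem~\ref{t2} can be met on $[0,T]$ for
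every $n$.

To leading order in $\mu$, $v=-ys_x$. The vertical acceleration then contributes
$-\frac13\delta^2\eta^3(s_{xt}+ss_{xx}-s_x^2)$ to $\int\pi\,dy$. This is Serre's
\cite{Se} nonlinear form of Boussinesq dispersion. It enters the model at order
$\delta^3$, after the turbulent corrections of orders $\delta$ and $\delta^2$.

\paragraph{The logarithmic friction law.}
Keulegan's \cite{Ke} form of the resistance law also follows from Eq.~\ref{bvp}.

\begin{theorem}\label{t4}
As $r\to0$, $W=\kappa^{-1}\ln(1/r)+\cO(1)$ and $m:=-r\,dW/dr\to\kappa^{-1}$.
\end{theorem}

\begin{proof}
Below, $c$ and all implied constants are positive and independent of $r\le1$,
and $c$ may decrease from line to line. The value $R_0$ is bounded above by the
proof of Theorem~\ref{t1}, and below by Lemma~\ref{l1}(iv). By
Lemma~\ref{l1}(iii), $R=\cO(e^{-c\zeta})$. By Lemma~\ref{l1}(iv), $X\ge\frac12$
from some $\zeta<3$ onwards. Integrating $(\ln X)'=R/X-N$ then shows that
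$\int N=\cO(1)$. Hence $c\le Q\le1$, and $z$ and $\zeta$ are comparable.

In Eq.~\ref{j} we now have $\tau_{0z}=RQ^{3/2}=\cO(e^{-cz})$. For small $c$, a
fixed multiple of $\cosh(c(z_b-z))/\cosh(cz_b)$ is a supersolution. So
$N=\cO(e^{-c\zeta})$. Integration to the bed gives the same bound for $1-Q$,
$1-\tau_0$ and $X-1$. Eq.~\ref{lam} reads
$(\Lambda-\kappa)'=-(\Lambda+\kappa)(\Lambda-\kappa)+\cO(N)$, with
$\Lambda+\kappa>0.35$, so it holds for $L-\kappa$ too. Therefore
\[
\ln\frac{R_0}r=\int_0^{\zeta_b}L\,d\zeta=\kappa\zeta_b+\cO(1),\qquad
W=\int_0^{\zeta_b}X^2Q^{3/2}\,d\zeta=\zeta_b+\cO(1).
\]
This proves the first claim.

For the second, note that $W=\omega(\zeta_b)$, where
$\omega'=X^2-\frac32N\omega$ and $\omega(0)=0$. The derivative $\dot\omega$ with
respect to $\ln R_0$ satisfies
$\dot\omega'=2X\chi+\frac32A\omega-\frac32N\dot\omega$. Since $\chi'\ge-N\chi$, we
have $\chi=\cO(\chi(\zeta_b))$ throughout. With $A<X\chi$ and $\omega=\cO(\zeta)$,
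this gives $\dot\omega=\cO(\zeta_b^2\chi)$ at the bed. The tangent to $\cS$ in the
variables $(\ln R_0,\zeta_b)$ is $(-X',\chi)$, so
\[
m=\frac{\chi\omega'-X'\dot\omega}{\chi L+\rho X'}\bigg|_{\zeta_b}.
\]
At the bed, $N$ and $X'=r-N$ are exponentially small in $\zeta_b$, while
$\omega'\to1$, $L\to\kappa$ and $0<\rho<b\chi$. Hence $m\to1/\kappa$.
\end{proof}

\paragraph{Roll waves.}
The last result is the $k$-$\epsilon$ counterpart of the laminar criterion of
Benjamin \cite{Bj} and Yih \cite{Yi}. Measure lengths in $h$ and velocities in
the undisturbed $u_*$, and let $K=\mu\xi$ be the wavenumber. Put
\[
V=\frac C2+m,\qquad
\Phi=V^2-2I+r\frac{dI}{dr}+\frac{(2\alpha_2-\alpha_1)V+\alpha_3+2\alpha_4}C .
\]

\begin{theorem}\label{t5}
Let $r>0$, $0<\mu\le1$ and $0<\theta<\pi/2$. Near $\lambda=K=0$ the eigenvalues
of the full linearised problem form one analytic branch,
\[
\lambda=-i(C+V)K-\cD K^2+\cO(K^3),\qquad\cD=\tfrac12C(\cot\theta-\Phi).
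\]
Long waves on this branch grow if $\cot\theta<\Phi$ and decay if
$\cot\theta>\Phi$.
\end{theorem}

\begin{proof}
At $\lambda=\xi=0$ we have $\hat G=2\hat s-\hat\eta$. Hence
$\Delta(\lambda,0)=\lambda(2+\cO(\lambda))$. Theorem~\ref{t3} and the implicit
function theorem give a single analytic branch. Its terms through $K^2$ depend
only on the first-order model, Eqs.~\ref{m1}--\ref{m3}.

Let $\hat\eta$, $\hat s$ and $\hat u$ now denote the disturbances of $\eta$, $u_*$
and $\avu$. To leading order $\hat s=\hat\eta/2$, $\hat u=V\hat\eta$ and
$d/dt=-V\partial_x$. To the next order, Eqs.~\ref{m2} and~\ref{m3} give
\begin{align*}
2\hat s&=\hat\eta+\big(V^2-2I+r\,dI/dr-\cot\theta\big)\hat\eta_x,\\
\hat u&=C\hat s+m\hat\eta
+\tfrac12\big[(2\alpha_2-\alpha_1)V+\alpha_3+2\alpha_4\big]\hat\eta_x .
\end{align*}
Thus $\hat u=V\hat\eta-\cD\hat\eta_x$. Substituting this into
$\hat\eta_t+C\hat\eta_x+\hat u_x=0$ gives the result.
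\end{proof}

The Froude number $F=\avu/\sqrt{gh\cos\theta}$ satisfies $F^2=C^2\tan\theta$. For
small $\mu$ at fixed $r$, the threshold is therefore
\[
F_c=\frac C{\sqrt\Phi}=\Big(\frac12+\frac mC\Big)^{-1}+\cO(\mu^2)
=2-4m\mu+\cO(\mu^2).
\]
The leading term is the value $2$ of Jeffreys \cite{Je}. The next is the
classical correction for depth-dependent friction \cite{KP}, and by
Theorem~\ref{t4} it lowers the threshold when $r$ is small. The full expression
$C/\sqrt\Phi$ includes the response of $k$ and $\epsilon$ to the wave, and is
exact for Eqs.~\ref{ke}--\ref{wall}.

\end{document}
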